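\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{{\mathbb R}}

\title{Fewnomial systems with superlinearly many positive solutions
via the Poincar\'e-Miranda theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kouchnirenko conjectured that $n$ real polynomial equations in $n$ variables,
with $m_1,\ldots,m_n$ monomials, have at most $(m_1-1)\cdots(m_n-1)$ simple
positive solutions. The known counterexamples leave open whether this bound is
correct up to a factor depending only on $n$. We prove that it is not, for any
$n\ge2$. In the plane, a trinomial and a polynomial with $m$ monomials can have
$c\,m\,\alpha(m)$ simple positive common zeros, where $\alpha$ is the inverse
Ackermann function. In three variables even the exponent is wrong: for large
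$m$, two trinomials and a polynomial with $m$ monomials can have
$\frac23m^{4/3}$ such zeros.
\end{abstract}

\section{Introduction and main results}

The extension of Descartes' rule to several variables is a basic problem of real
algebraic geometry. Denote by $K(m_1,\ldots,m_n)$ the largest number of simple
solutions in $(0,\infty)^n$ of a real polynomial system $f_1=\cdots=f_n=0$ in
which $f_i$ has at most $m_i$ monomials. Here \emph{simple} means that the
Jacobian determinant does not vanish. This number is finite, by Khovanski\u{\i}'s
theorem \cite{Kh}, and Descartes' rule gives $K(m)=m-1$. Kouchnirenko's
conjecture, recorded in \cite{Kh}, predicted the value $(m_1-1)\cdots(m_n-1)$.

The conjecture is false: Haas \cite{H} found two trinomials with five positive
common zeros, and examples of degree six appear in \cite{DRRS,GM}. However, as far
as we know, for fixed $n$ all the examples in the literature exceed the
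conjectured value by a bounded factor at most. Moreover, Bihan \cite{B16} proved
that the conjectured bound does hold for transversal tropical intersections,
which are the usual source of systems with many solutions. So it is natural to
ask whether Kouchnirenko's formula gives the right order of growth, that is,
whether there are constants $C_n$ with
\begin{equation}\label{E-weak}
K(m_1,\ldots,m_n)\le C_n\,m_1m_2\cdots m_n .
\end{equation}
The first case is the question of whether $K(3,m)$ is linear in $m$. For recent
lower bounds in terms of the total number of monomials of the system, which is a
different measure of sparsity, see \cite{B26}.

In this work we answer both questions in the negative. We prove that there is
$c>0$ such that, for all large $m$,
\begin{equation}\label{E-main}
K(3,m)\ge c\,m\,\alpha(m)\qquad\mbox{and}\qquad K(3,3,m)\ge \frac23\,m^{4/3},
\end{equation}
where $\alpha$ is the inverse Ackermann function, which tends to infinity. By
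appending equations $x_i=1$ it follows that \eqref{E-weak} fails for every
$n\geq2$, and that for $n\ge3$ there is no bound $C_n(m_1\cdots m_n)^\gamma$ with
$\gamma<4/3$.

As in the work of Gasull and Ma\~nosa \cite{GM} on periodic
orbits and on a pair of trinomials, each solution is certified by signs on the
faces of a box, through the Poincar\'e-Miranda theorem (PMT). They check the
signs of explicit systems with Sturm sequences. We use instead the fact that
finitely many strict signs can be read from a limit. Our systems are reached
through several singular limits, in which the leading terms cancel, and no
derivative has to be estimated along the way. We need the following form of the
theorem, see \cite{Ku}.

\begin{teo}[Poincar\'e-Miranda]
Let $\mathcal B=\prod_{i=1}^n(u_i,v_i)$ be a bounded box and let
$f:\overline{\mathcal B}\to\R^n$ be continuous. Assume that, for each $i$, the
component $f_i$ is positive on one of the two faces $x_i=u_i$, $x_i=v_i$ and
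negative on the other. Then $f$ has a zero in $\mathcal B$.
\end{teo}

As in \cite{GM}, such a $\mathcal B$ is called a PM box for $f$.

In Section~\ref{S-boxes} we build the PM boxes and reduce the problem to counting
sign changes along a curve. In Section~\ref{S-plane} we prove the first
inequality in \eqref{E-main}, by imitating each segment of a planar arrangement
with two monomials. In Section~\ref{S-space} we prove the second one, by means of
polynomial solutions of a linear partial differential equation.
Sections~\ref{S-plane} and \ref{S-space} are independent of each other.

\section{PM boxes along a trinomial curve}\label{S-boxes}

In all our systems the trinomials define a graph over the $x$-axis. The boxes are
thin tubes around arcs of this graph, so only the signs at the ends of the arcs
have to be computed. We allow negative integer exponents, because multiplying an
equation by a monomial changes neither its number of terms nor its simple
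positive solutions.

\begin{lem}\label{L-box}
For $i=2,\ldots,n$ let $p_i(x)=1+c_ix^{q_i}$, where $c_i>0$ and $q_i$ is a
positive integer. Let $g(x,x_2,\ldots,x_n)$ be a real Laurent polynomial with at
most $m$ monomials, and set $G(x)=g(x,p_2(x),\ldots,p_n(x))$. Assume that there
are $N\geq1$ intervals $[u_j,v_j]\subset(0,\infty)$, with disjoint interiors,
such that $G(u_j)G(v_j)<0$. Then there is a system with integer coefficients,
formed by $n-1$ trinomials and a polynomial with at most $m$ monomials, that has
at least $N$ simple positive solutions.
\end{lem}

\begin{proof}
Dividing $g$ by a monomial, we can assume that it has a constant term. Take as
coordinates $x$ and $w_i=x_i-p_i(x)$, $i=2,\ldots,n$, and consider the disjoint
boxes
\[
\mathcal B_j=(u_j,v_j)\times(-\eta,\eta)^{n-1}.
\]
For $0<\eta<1$ they correspond to subsets of the positive orthant. If $\eta$ and
$|\kappa|$ are small enough, then $g-\kappa$ has the sign of $G(u_j)$ on the face
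$x=u_j$ and the sign of $G(v_j)$ on the face $x=v_j$. Hence each $\mathcal B_j$
is a PM box for $(g-\kappa,w_2,\ldots,w_n)$ and, by the PMT, it contains a zero
of this map.

At such a zero $G(x)=\kappa$ and the Jacobian determinant is $G'(x)$. Since $G$
is a Laurent polynomial it has finitely many critical values, and we choose
$\kappa$ different from all of them. Then the $N$ solutions are simple, and
$g-\kappa$ still has at most $m$ monomials. Finally, simple solutions persist
when the nonzero coefficients are replaced by nearby rational numbers, and we can
clear denominators.
\end{proof}

\section{A trinomial and a sparse polynomial in the plane}\label{S-plane}

Li, Rojas and Wang \cite{LRW} proved that $K(3,3)=5$ and that $K(3,m)\le 2^m-2$.
Using Wronskians, Koiran, Portier and Tavenas \cite{KPT} lowered this bound to
$O(m^3)$, and El Hilany and Tavenas \cite{ET} improved its leading coefficient.
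When the trinomial defines a straight line the bound is linear, by a theorem of
Avenda\~no \cite{A}. The best lower bound that we know of is
$K(3,m)\ge 2m-1$ for $m\geq3$, due to Gomez, Niles and Rojas \cite{GNR}. We show
that no linear upper bound exists.

\begin{teo}\label{T-plane}
There is $c>0$ such that $K(3,m)\ge c\,m\,\alpha(m)$ for all large $m$. In
particular, $K(3,m)/m\to\infty$.
\end{teo}

This also answers negatively the question, raised in \cite{G}, of whether
$(2m_1-1)(2m_2-1)$ bounds the number of simple real solutions of a planar system.

The proof relies on a theorem of Wiernik and Sharir \cite{WS}, according to which
the upper envelope of $k$ segments can have of the order of $k\alpha(k)$ pieces. A
simpler proof, due to Shor, can be found in \cite[Ch.~7]{M}. We state the result
in the form that we will use.

\begin{teo}[Wiernik-Sharir]\label{T-WS}
There is $c_0>0$ with the following property. For every large $k$ there exist
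affine functions $\ell_i(s)=a_is+b_i$ and intervals $[l_i,r_i]$,
$i=1,\ldots,k$, and points $s_0<s_1<\cdots<s_N$, different from all the $l_i$ and
$r_i$, such that:
\begin{enumerate}
\item[(i)] $N\ge c_0\,k\,\alpha(k)$;
\item[(ii)] for each $j$, the maximum of $\ell_i(s_j)$ over the indices $i$ with
$s_j\in[l_i,r_i]$ is attained at exactly one index $i(j)$;
\item[(iii)] $i(j-1)\ne i(j)$ for $j=1,\ldots,N$.
\end{enumerate}
\end{teo}

\begin{proof}[Proof of Theorem~\ref{T-plane}]
Take the data of Theorem~\ref{T-WS}, and let $d>0$ be the least distance from a
point $s_j$ to an endpoint $l_i$ or $r_i$. We make three changes that preserve
(i)--(iii). First, we translate the variable $s$ so that $r_i<0$ for all $i$.
Second, we multiply all the $\ell_i$ by the same small positive number, so that
\begin{equation}\label{E-flat}
|\ell_i(s_j)|<d/3\qquad\mbox{for all $i$ and $j$.}
\end{equation}
Third, we perturb the slopes, keeping \eqref{E-flat}, so that $a_i=p_i/q$ with
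integers $p_i$ and $q>0$.

If signs $\varepsilon_1,\ldots,\varepsilon_k\in\{-1,1\}$ are chosen independently
and uniformly at random then, by (iii), the expected number of indices $j$ with
$\varepsilon_{i(j-1)}\neq\varepsilon_{i(j)}$ is $N/2$. We fix a choice for which
there are at least $N/2$ of them.

For $T>1$ set $A_i=\lceil T^{-l_i}\rceil$ and $B_i=\lceil T^{-r_i}\rceil$, and
consider the system
\begin{equation}\label{E-plane}
\left\{\begin{array}{l}
y-1-x^q=0,\\[1mm]
g(x,y):=\displaystyle\sum_{i=1}^k\varepsilon_i\,T^{b_i}\,x^{p_i}
\left(y^{-B_i}-y^{-A_i}\right)=0.
\end{array}\right.
\end{equation}
Notice that $g$ has at most $2k$ monomials. The function $G(x)=g(x,1+x^q)$
satisfies
\[
G\big(T^{s/q}\big)=\sum_{i=1}^k\varepsilon_i\,T^{\ell_i(s)}\,W_i(s),\qquad
W_i(s)=(1+T^s)^{-B_i}-(1+T^s)^{-A_i}.
\]
We claim that $W_i$ approximates the indicator function of $[l_i,r_i]$. Since
$1<T^{-r_i}\le B_i\le A_i\le 2T^{-l_i}$, we have $0\le W_i\le1$. Bernoulli's
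inequality gives
\[
1-Au\le(1+u)^{-A}\le \frac1{Au}\qquad\mbox{for } u>0,\ A\ge1.
\]
Therefore
\[
\begin{array}{ll}
W_i(s)\le A_iT^s\le 2T^{-d}, &\mbox{if } s\le l_i-d,\\[1mm]
W_i(s)\le (B_iT^s)^{-1}\le T^{-d}, &\mbox{if } s\ge r_i+d,\\[1mm]
W_i(s)\ge 1-B_iT^s-(A_iT^s)^{-1}\ge1-3T^{-d},\quad
 &\mbox{if } l_i+d\le s\le r_i-d.
\end{array}
\]

Fix $j$ and divide $G(T^{s_j/q})$ by $T^{\ell_{i(j)}(s_j)}$. As $T\to\infty$, the
term with $i=i(j)$ tends to $\varepsilon_{i(j)}$. The other terms with
$s_j\in[l_i,r_i]$ tend to zero by (ii). By \eqref{E-flat}, each term with
$s_j\notin[l_i,r_i]$ has absolute value at most $2T^{2d/3-d}$, so it also tends
to zero. Hence, for $T$ large enough, $G(T^{s_j/q})$ has the sign
$\varepsilon_{i(j)}$ for every $j$.

Thus $G$ takes opposite signs at the ends of at least $N/2$ of the intervals
$[T^{s_{j-1}/q},T^{s_j/q}]$, and Lemma~\ref{L-box} gives
$K(3,2k)\ge c_0\,k\,\alpha(k)/2$. To conclude we take $k=\lfloor m/2\rfloor$ and
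use that $\alpha(m)-\alpha(\lfloor m/2\rfloor)$ is bounded.
\end{proof}

The left end of each segment is produced by the cancellation of two monomials,
and some cancellation is unavoidable. Indeed, along $y=1+x^q$ two monomials with
different exponents have the same absolute value at two points at most. So the
successive largest terms of a polynomial with $m$ monomials form a
Davenport-Schinzel sequence of order two, whose length is at most $2m-1$, see
\cite[Ch.~7]{M}. Observe also that \eqref{E-flat} requires small slopes $p_i/q$,
and hence a large $q$. This is why the construction is compatible with the linear
bound of \cite{A} for $q=1$.

\section{A power lower bound in three variables}\label{S-space}

For two trinomials and a polynomial with $m$ monomials, Kouchnirenko's formula
gives $4(m-1)$ positive solutions. In this section we prove that the actual
number grows like a higher power of $m$ at least.

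\begin{teo}\label{T-space}
It holds that
\[
\liminf_{m\to\infty}\frac{K(3,3,m)}{m^{4/3}}\ge\frac{6^{4/3}}{16}>\frac23 .
\]
\end{teo}

The systems that we use have the form
\begin{equation}\label{E-space}
y=1+\frac{x^L}{M},\qquad z=1+\frac{x^{L+1}}{M},\qquad g(y,z)=0,
\end{equation}
with $L$ and $M$ large. In the variables $X=x^L$ and $Y=x^{L+1}$, the monomials
of $g$ are close to exponentials of linear forms, and a sum of $m$ of them will
approximate a polynomial $F(X,Y)$. As $x$ increases, about $m^{2/3}$ homogeneous
components of $F$ dominate in turn. Meanwhile the direction $Y/X=x$ moves, and
each of these components, whose degree is typically of order $m^{2/3}$, has all
its lines of zeros among the directions visited while it dominates.

We denote by $H_\mu$ the space of real homogeneous polynomials of degree $\mu$ in
$(X,Y)$. For a polynomial $C$ we write $C(\partial)=C(\partial_X,\partial_Y)$.

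\subsection{Two auxiliary lemmas}

Both lemmas belong to the classical theory of apolarity, see \cite{IK}, and we
include their short proofs. The first one tells us which polynomials can be
approximated with few exponentials.

\begin{lem}\label{L-exp}
Let $C=Y+(\mbox{terms of degree at least }2)$ be a real polynomial, and let $F$ be
a real polynomial of degree at most $D$ with $C(\partial)F=0$. Then $F$ is a
pointwise limit on $\R^2$ of functions
\[
\sum_{i=0}^{D}c_i\,\e^{a_iX+b_iY},\qquad a_i,b_i,c_i\in\R .
\]
\end{lem}

\begin{proof}
By the implicit function theorem there is a real polynomial $\varphi$, with
$\varphi(0)=0$, such that $X^{D+1}$ divides $C(X,\varphi(X))$. Write
\[
C(X,Y)=U(X,Y)\,\big(Y-\varphi(X)\big)+C(X,\varphi(X)),
\]
where $U$ is a polynomial with $U(0,0)=1$. We have $\partial_X^{D+1}F=0$.
Moreover $U(\partial)$ is injective on polynomials, because it preserves their
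component of highest degree. Hence
\begin{equation}\label{E-pde}
\partial_YF=\varphi(\partial_X)F .
\end{equation}
By Taylor's formula in $Y$, a polynomial solution of \eqref{E-pde} is determined
by its restriction to $Y=0$. If $F(X,0)=\sum_{j=0}^Df_jX^j$, it follows that
\[
F(X,Y)=\sum_{j=0}^Df_j\,\frac{\partial^j}{\partial\tau^j}\,
\e^{\tau X+\varphi(\tau)Y}\Big|_{\tau=0},
\]
since the right-hand side is a polynomial solution of \eqref{E-pde} with the same
restriction. Now replace the $j$-th derivative by the $j$-th forward difference
quotient with step $\delta$, and let $\delta\to0$. Only the $D+1$ values
$\tau=0,\delta,\ldots,D\delta$ are used.
\end{proof}

\begin{lem}\label{L-onto}
Let $\mu\ge s\ge2$, and let $P\in H_s$ and $Q\in H_{s-1}$ be nonzero and coprime.
\begin{enumerate}
\item[(a)] The map $P(\partial):H_\mu\to H_{\mu-s}$ is onto.
\item[(b)] If $t$ is an integer with $t(s-1)>\mu-s$, then the map
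\[
(P+Q)(\partial):H_\mu\oplus\cdots\oplus H_{\mu+t-1}\longrightarrow
H_{\mu-s}\oplus\cdots\oplus H_{\mu-s+t}
\]
is onto.
\end{enumerate}
\end{lem}

\begin{proof}
The formula $\langle R,h\rangle=(R(\partial)h)(0,0)$ defines a scalar product on
polynomials, for which the monomials are orthogonal and
$\langle R,C(\partial)h\rangle=\langle CR,h\rangle$.

(a) If $R\in H_{\mu-s}$ is orthogonal to the image, then $PR=0$, so $R=0$.

(b) Let $R=R_0+\cdots+R_t$, with $R_i\in H_{\mu-s+i}$, be orthogonal to the
image. Then the components of $(P+Q)R$ of degrees $\mu,\ldots,\mu+t-1$ vanish,
that is,
\[
PR_i+QR_{i+1}=0,\qquad i=0,\ldots,t-1.
\]
Thus $P^tR_0=(-Q)^tR_t$, and so $Q^t$ divides $R_0$. Since $Q^t$ has degree
$t(s-1)>\mu-s$, we get $R_0=0$. The above relations then give
$R_1=\cdots=R_t=0$.
\end{proof}

\subsection{Determination of the degrees}

Fix an integer $S\ge2$. We group the integers $S,S+1,\ldots$ into consecutive
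blocks, which are organized in \emph{levels} $s=S,S-1,\ldots,2$. Level $s$ starts
at an integer $\mu_s$, with $\mu_S=S$. It consists of:
\begin{itemize}
\item first, $r_s=\lfloor s/2\rfloor$ \emph{visible blocks}, each with a single
element;
\item then one \emph{transition block} $\{\kappa_s,\ldots,\kappa_s+t_s-1\}$, where
\[
\kappa_s=\mu_s+r_s,\qquad t_s=\left\lfloor\frac{\kappa_s-1}{s-1}\right\rfloor\ge1 .
\]
\end{itemize}
We put $\mu_{s-1}=\kappa_s+t_s$ and $D=\mu_1-1$, so that the blocks form a
partition of $\{S,\ldots,D\}$. For instance, for $S=4$ we have $D=22$ and the
blocks are:
\[
\begin{array}{|r|c|c|c|}
\hline
\mbox{Level} & 4 & 3 & 2\\
\hline
\mbox{Visible blocks} & \{4\},\ \{5\} & \{7\} & \{11\}\\
\hline
\mbox{Transition block} & \{6\} & \{8,9,10\} & \{12,\ldots,22\}\\
\hline
\end{array}
\]
Let $N$ be the sum of the elements of all the visible blocks.

\begin{lem}\label{L-count}
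As $S\to\infty$,
\[
D=\frac{S^3}{6}+O(S^2)\qquad\mbox{and}\qquad N\ge\frac{S^4}{16}-O(S^3\log S).
\]
\end{lem}

\begin{proof}
By the definition of $t_s$,
\begin{equation}\label{E-ts}
\kappa_s-s<t_s(s-1)<\kappa_s .
\end{equation}
Hence $(s-1)\mu_{s-1}=s\kappa_s+O(s)=s\mu_s+s^2/2+O(s)$, with absolute implied
constants. Adding these equalities we obtain
\[
s\mu_s=\frac{S^3-s^3}{6}+O(S^2),\qquad 1\le s\le S.
\]
The case $s=1$ gives the estimate for $D$. Moreover,
\[
N\ge\sum_{s=2}^Sr_s\mu_s\ge\frac12\sum_{s=2}^S\Big(1-\frac1s\Big)s\mu_s
=\frac1{12}\Big(S^4-\frac{S^4}{4}\Big)+O(S^3\log S).\qedhere
\]
\end{proof}

\subsection{Determination of the polynomial}

The next result is the main step. The use of convex weights to make the
components of a polynomial dominate in turn is borrowed from Viro's patchworking
\cite{V}. Here we place such weights both on the polynomial and on a differential
operator that annihilates it.

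\begin{propo}\label{P-F}
Let $S\geq2$, and let $D$ and $N$ be as above. There exist a positive integer $L$,
polynomials $C$ and $F$ under the hypotheses of Lemma~\ref{L-exp}, and $N$
disjoint closed intervals in $(0,\infty)$, such that $F(x^L,x^{L+1})$ takes
nonzero values of opposite signs at the two ends of each interval.
\end{propo}

\begin{proof}
Number the blocks $j=1,2,\ldots$ from left to right. Let $j(\mu)$ be the number of
the block that contains $\mu$, and let $j_s$ be the number of the transition
block of level $s$. Thus $j_S<j_{S-1}<\cdots<j_2$.

\medskip
\noindent\emph{Step 1. The limit components.} If the $j$-th block is the visible
block $\{\mu\}$, we set
\[
\lambda_j=4^j+\frac{\sqrt{-1}}{\mu},\qquad
h^*_\mu=\operatorname{Re}\,(Y-\lambda_jX)^\mu\in H_\mu .
\]
The polynomial $h^*_\mu(1,x)$ has the $\mu$ simple real zeros
\[
x=4^j+\frac1\mu\cot\frac{(2i-1)\pi}{2\mu},\qquad i=1,\ldots,\mu .
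\]
These cotangents have absolute value less than $2\mu/\pi$. So all the zeros lie
at distance less than $1$ from $4^j$, and in particular they belong to the
interval $I_j=(2^{2j-1},2^{2j+1})$. If $\mu$ belongs to a transition block we set
$h^*_\mu=0$.

Define $C_1=Y$ and, for $2\le s\le S$,
\[
C_s=Y^{s-2r_s}\prod_j(X+\lambda_jY)(X+\overline{\lambda}_jY)\in H_s,
\]
where $j$ runs over the visible blocks of level $s$. Since
$\partial_X+\lambda\partial_Y$ annihilates the powers of $Y-\lambda X$,
\begin{equation}\label{E-kill}
C_s(\partial)h^*_\mu=0\qquad\mbox{for each visible block $\{\mu\}$ of level $s$.}
\end{equation}
Moreover $C_s$ and $C_{s-1}$ are coprime. Indeed, the $\lambda_j$ are distinct
points of the upper half-plane, and only one of the two polynomials has the
factor $Y$.

\medskip
\noindent\emph{Step 2. The weights.} Define $\omega$ on $\{S,\ldots,D\}$ and
$\theta$ on $\{1,\ldots,S\}$ by $\omega(S)=\theta(1)=0$ and
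\[
\omega(\mu)-\omega(\mu-1)=j(\mu)+j(\mu-1),\qquad
\theta(\sigma)-\theta(\sigma-1)=-2j_\sigma .
\]
Suppose that the $j$-th block has level $s$. Then:
\begin{enumerate}
\item[(I)] $\omega(\mu)-2j\mu$ attains its minimum exactly on the $j$-th block;
\item[(II)] $\theta(\sigma)+2j\sigma$ attains its minimum exactly at $\sigma=s$
if the block is visible, and exactly at $\sigma\in\{s-1,s\}$ if it is a
transition block.
\end{enumerate}
Both facts follow from the signs of the increments of these functions, which are
$j(\mu)+j(\mu-1)-2j$ and $2(j-j_\sigma)$, respectively. We look for $C$ and $F$
of the form
\[
C=\sum_{\sigma=1}^S2^{-L\theta(\sigma)}C_\sigma,\qquad
F=\sum_{\mu=S}^D2^{-L\omega(\mu)}h_\mu,\qquad h_\mu\in H_\mu .
\]
Notice that $C$ has the form required in Lemma~\ref{L-exp}.

\medskip
\noindent\emph{Step 3. Solution of $C(\partial)F=0$.} Separating the homogeneous
components, this equation becomes the system
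\begin{equation}\label{E-nu}
\sum_\sigma 2^{-L(\theta(\sigma)+\omega(\nu+\sigma))}\,
C_\sigma(\partial)h_{\nu+\sigma}=0,\qquad \nu=0,\ldots,D-1,
\end{equation}
where the sum is over $1\le\sigma\le S$ with $S\le\nu+\sigma\le D$. Divide each
equation by the largest of the powers of $2$ that appear in it. The left-hand
sides then define a linear map
\[
\mathcal A_L:H_S\oplus\cdots\oplus H_D\longrightarrow H_0\oplus\cdots\oplus H_{D-1}.
\]
As $L\to\infty$ it converges to a linear map $\mathcal A_\infty$, whose $\nu$-th
component is the sum of the terms $C_\sigma(\partial)h_{\nu+\sigma}$ over those
$\sigma$ that minimize $\theta(\sigma)+\omega(\nu+\sigma)$.

To compute $\mathcal A_\infty$ we distribute the equations among the blocks. To a
visible block $\{\mu\}$ of level $s$ we assign $\nu=\mu-s$. To the transition
block of level $s$ we assign $\nu=\kappa_s-s,\ldots,\kappa_s-s+t_s$. Thus level
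$s$ receives the indices from $\mu_s-s$ to $\mu_{s-1}-(s-1)-1$. Since $\mu_S-S=0$
and $\mu_1-2=D-1$, each $\nu\in\{0,\ldots,D-1\}$ is assigned to exactly one
block.

Let $\nu$ be assigned to the $j$-th block, of level $s$, and write
\[
\theta(\sigma)+\omega(\nu+\sigma)=\big[\theta(\sigma)+2j\sigma\big]
+\big[\omega(\nu+\sigma)-2j(\nu+\sigma)\big]+2j\nu .
\]
By (I) and (II), some $\sigma$ minimizes both brackets at once. For a visible
block it is $\sigma=s$. For a transition block it suffices to notice that at
least one of $\nu+s-1$ and $\nu+s$ lies in the block. Consequently, the
minimizers of the sum are exactly the common minimizers of the two brackets.

This shows that $\mathcal A_\infty$ is a direct sum of maps, one for each block.
For a visible block $\{\mu\}$ of level $s$ the map is
$C_s(\partial):H_\mu\to H_{\mu-s}$. For the transition block of level $s$ it is
\[
(C_s+C_{s-1})(\partial):H_{\kappa_s}\oplus\cdots\oplus H_{\kappa_s+t_s-1}
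\longrightarrow H_{\kappa_s-s}\oplus\cdots\oplus H_{\kappa_s-s+t_s}.
\]
By Lemma~\ref{L-onto} and \eqref{E-ts}, $\mathcal A_\infty$ is onto. By
\eqref{E-kill}, the vector $h^*=(h^*_S,\ldots,h^*_D)$ satisfies
$\mathcal A_\infty h^*=0$. Therefore, fixing bases, the matrix
$\mathcal A_L\mathcal A_L^{\top}$ has an invertible limit. For $L$ large we can
define
\[
h^L=h^*-\mathcal A_L^{\top}\big(\mathcal A_L\mathcal A_L^{\top}\big)^{-1}
\mathcal A_Lh^*,
\]
and we have $\mathcal A_Lh^L=0$ and $h^L\to h^*$ as $L\to\infty$. Let $F_L$ be the
polynomial $F$ given by $h=h^L$. It has degree at most $D$ and satisfies
$C(\partial)F_L=0$.

\medskip
\noindent\emph{Step 4. The signs.} By homogeneity,
\[
F_L(x^L,x^{L+1})=\sum_{\mu=S}^D\big(2^{-\omega(\mu)}x^\mu\big)^L\,h^L_\mu(1,x).
\]
Let the $j$-th block be the visible block $\{d\}$, and let $x\in I_j$. The
quotient of $2^{-\omega(\mu)}x^\mu$ by $2^{-\omega(\mu-1)}x^{\mu-1}$ is
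$x/2^{j(\mu)+j(\mu-1)}$. It is greater than $1$ for $\mu\le d$ and smaller than
$1$ for $\mu>d$. So $2^{-\omega(\mu)}x^\mu$ has a strict maximum at $\mu=d$, and
\begin{equation}\label{E-lim}
\lim_{L\to\infty}\big(2^{-\omega(d)}x^d\big)^{-L}F_L(x^L,x^{L+1})=h^*_d(1,x).
\end{equation}
By Step 1, $I_j$ contains $d$ disjoint closed intervals at whose ends
$h^*_d(1,x)$ takes nonzero values of opposite signs. The $I_j$ are disjoint, so
in total we have $N$ disjoint intervals, which do not depend on $L$. Applying
\eqref{E-lim} at their $2N$ ends, we see that $F=F_L$ has the required signs for
every large integer $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-space}]
Fix $S\geq2$ and take $L$, $F$ and the $N$ intervals given by
Proposition~\ref{P-F}. Let $\Sigma$ be the finite set of their ends. By
Lemma~\ref{L-exp} there is a function
\[
E(X,Y)=\sum_{i=0}^Dc_i\,\e^{a_iX+b_iY}
\]
such that $E(x^L,x^{L+1})$ and $F(x^L,x^{L+1})$ have the same sign for all
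$x\in\Sigma$. Consider system \eqref{E-space} with
\[
g(y,z)=\sum_{i=0}^Dc_i\,y^{\lfloor Ma_i\rfloor}z^{\lfloor Mb_i\rfloor}.
\]
For each $x>0$,
\[
\lim_{M\to\infty}g\Big(1+\frac{x^L}{M},\,1+\frac{x^{L+1}}{M}\Big)=E(x^L,x^{L+1}).
\]
Hence, for $M$ large, the signs on $\Sigma$ are again preserved, and
Lemma~\ref{L-box} gives
\[
K(3,3,D+1)\ge N .
\]
Finally, given $m$ large, take the largest $S$ for which $D+1\le m$. By
Lemma~\ref{L-count}, $S=(1+o(1))(6m)^{1/3}$ and
\[
K(3,3,m)\ge N\ge(1-o(1))\,\frac{(6m)^{4/3}}{16}.
\]
The inequality $6^{4/3}/16>2/3$ is equivalent to $27\cdot6^4>32^3$, that is, to
$34992>32768$.
\end{proof}

Our results do not determine the true growth of these numbers. The order of
$K(3,m)$ lies between $m\,\alpha(m)$ and $m^3$, and we do not know whether a
power gain occurs already in the plane. Nor do they decide whether, for fixed
$n$, the number $K(m_1,\ldots,m_n)$ is bounded by some polynomial in
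$m_1,\ldots,m_n$.

\end{document}
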